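\documentclass[12pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\def\mes{\operatorname{mes}}
\def\dist{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cl}[defin]{Claim}
\newtheorem{rmk}[defin]{Remark}

\begin{document}

\title{On the Hausdorff measure of non-Lyapunov energies:\\
a short proof via approximate eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the one-dimensional Anderson model with a regular single-site distribution, Sodin proved that the energies at which the transfer matrices have an arbitrarily small lower growth rate form a set of infinite $\rho$-Hausdorff measure, provided that $\rho(t)/t$ is non-increasing and has a divergent integral at zero.

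We give a short proof which does without Anderson localisation, the Minami estimate and the mass transference principle. It applies to the energies at which the lower growth rate is exactly zero, a case left open by Sodin, and to all gauge functions on a single event of full probability. The Jarn\'ik-type theorem for the eigenvalues follows as well.

The key step is deterministic: for any bounded potential, most approximate eigenvalues lie next to an energy at which some transfer matrix has small norm.
\end{abstract}

\section{Introduction}

\paragraph{Energies of slow growth} Let $(v_k)_{k\geq1}$ be independent, identically distributed bounded random variables, and let $H$ act on $\ell_2(\mathbb N)$ by
\[ (H\psi)(k)=\psi(k-1)+v_k\psi(k)+\psi(k+1)~,\qquad \psi(0)=0~.\]
Its transfer matrices and Lyapunov exponent are
\[ T_n(E)=\begin{pmatrix}E-v_n&-1\\1&0\end{pmatrix}~,\quad
\Phi_n(E)=T_n(E)\cdots T_1(E)~,\quad
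\gamma(E)=\lim_{n\to\infty}\frac1n\,\mathbb E\log\|\Phi_n(E)\|~.\]
At a fixed energy, $\frac1n\log\|\Phi_n(E)\|\to\gamma(E)$ almost surely (Furstenberg--Kesten \cite{FK}). The convergence does not hold at all energies at once, and its failure is recorded by the sets
\[ \Lambda^\tau=\Big\{E\in\mathbb R\,:\,\liminf_{n\to\infty}\frac1n\log\|\Phi_n(E)\|\leq\tau\gamma(E)\Big\}~,\qquad 0\leq\tau<1~.\]
By the work of Goldsheid (see \cite{G} and \cite[Theorem 2]{GS}), even the smallest of them, $\Lambda^0$, is residual in the essential spectrum. Gorodetski and Kleptsyn \cite{GK} obtained a result of this kind for more general random matrix products, and showed that the exceptional sets have Hausdorff dimension zero.

To measure such sets one uses a gauge, that is, a continuous non-decreasing function $\rho:[0,1]\to\mathbb R_+$ vanishing at zero, and the associated Hausdorff measure
\[ \mes_\rho G=\lim_{\epsilon\to+0}\inf\sum_i\rho(|O_i|/2)~.\]
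The infimum is over the countable covers of $G$ by open intervals $O_i$ of length $|O_i|\leq\epsilon$. Throughout, intervals have positive length, and $\mes$ is the Lebesgue measure. We call a gauge \emph{admissible} if $\rho(t)/t$ is non-increasing.

Goldsheid and Sodin \cite{GS} showed that the exceptional sets are $\mes_\rho$-null when $\int_0^1\rho(t)\,dt/t<\infty$. Sodin \cite[Theorem 1]{Sod} proved a converse for $\tau>0$, under the assumption
\begin{equation}\label{eq:assum}
\begin{cases}
\text{$v_1$ has a bounded density, supported on a compact interval $J$,}\\
\text{with a positive lower bound on each compact subset of the interior of $J$.}
\end{cases}
\end{equation}
The essential spectrum is then $S=J+[-2,2]$. Our purpose is to give a short proof of Sodin's theorem, in the following form.

\begin{thm}\label{thm:1}
Under the assumption (\ref{eq:assum}), there is an event of probability one on which
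\[ \mes_\rho(\Lambda^0\cap I)=\infty \]
for every interval $I\subset S$ and every admissible gauge with $\int_0^1\rho(t)\,dt/t=\infty$. A fortiori, the same holds for each $\Lambda^\tau$, $\tau>0$.
\end{thm}

\begin{rmk}
The case $\tau=0$ is suggested in \cite[Remark 1.1]{Sod}. Also, the proof in \cite{Sod} treats one gauge at a time, whereas here the null event does not depend on $\rho$.
\end{rmk}

\begin{rmk}
The proof in \cite{Sod} uses localisation with almost optimal decay rates, a count of the localisation centres, Bourgain's spacing bound \cite{Bourg}, a uniform Craig--Simon bound, the Minami estimate \cite{Min}, and the mass transference principle \cite{BV}. We use none of these. We keep only its standard inputs: Furstenberg's theorem, spectral averaging (which underlies the Wegner estimate), the lower bound on the density of states, and the bounded differences inequality. They are stated in Section~\ref{s:spread}.
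\end{rmk}

\paragraph{Approximate eigenvalues of $H$} In place of the eigenvalues of $H$, we work with the closed sets
\begin{equation}\label{eq:sigma}
\Sigma_N=\Big\{x\in\mathbb R\,:\,\|(H-x)\phi\|\leq\frac1{4N}\ \text{ for some unit vector $\phi$ supported in $[1,N]$}\Big\}~.
\end{equation}
A vector $\phi$ of this kind can be found by looking at a short stretch of the potential, so independence is easy to exploit. Randomness enters only through the next statement, proved in Section~\ref{s:spread}.

\begin{prop}\label{prop:spread}
Suppose that (\ref{eq:assum}) holds. For each compact interval $I$ in the interior of $S$ there is $\kappa\in(0,1]$ such that, almost surely,
\begin{equation}\label{eq:spread}
\liminf_{N\to\infty}\mes(\Sigma_N\cap B)\geq\kappa|B|\quad\text{for every interval $B\subset I$}~.
\end{equation}
\end{prop}

Say that a set $U\subset\mathbb R$ \emph{follows $(\Sigma_N)$ at rate $\beta_N$} if there are sets $Z_N$ with $\mes Z_N\to0$ such that, for all large $N$ and all $x\in\Sigma_N\setminus Z_N$,
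\begin{equation}\label{eq:follow}
U\cap[x-1/N,\,x+1/N]\quad\text{contains a closed interval of length $\beta_N$}~.
\end{equation}
The key observation, proved in Section~\ref{s:slow}, is that the energies of slow growth always have this property.

\begin{prop}\label{prop:slow}
Let $(v_k)$ be an arbitrary sequence in $J$, and let $L\in\mathbb N$. Then
\[ U_L=\big\{E\in\mathbb R\,:\,\|\Phi_n(E)\|\leq e^{n/L}\ \text{ for some $n\geq L$}\big\} \]
follows $(\Sigma_N)$ at rate $e^{-CN}$, where $C>0$ depends only on $L$ and $|J|$.
\end{prop}

The last ingredient is a covering statement. In substance it belongs to the theory of ubiquitous systems; see Beresnevich--Dickinson--Velani \cite{BDV} and, for countable intersections, Durand \cite{Dur}. We prove it from the definitions in Section~\ref{s:cover}.

\begin{prop}\label{prop:cover}
Let $\rho$ be an admissible gauge, and suppose that (\ref{eq:spread}) holds on a compact interval $I$. Let $U_1,U_2,\dots$ be any Borel sets, each of which follows $(\Sigma_N)$ at a non-increasing rate $\beta_N$ (depending on the set) with $\sum_N\rho(\beta_N)=\infty$. Then $G=\bigcap_LU_L$ satisfies $\mes_\rho(G\cap I)=\mes_\rho I$, and this value is infinite if $\rho(t)/t$ is unbounded.
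\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:1} (using Propositions~\ref{prop:spread}--\ref{prop:cover})]
It is enough to consider compact intervals $I$ with rational endpoints in the interior of $S$. Almost surely, (\ref{eq:spread}) holds for all of them. The sets $U_L$ of Proposition~\ref{prop:slow} satisfy $\bigcap_LU_L\subset\Lambda^0$, and for every $C>0$
\[ \sum_{N\geq1}\rho(e^{-CN})\geq\frac1C\int_0^{e^{-C}}\frac{\rho(t)\,dt}t=\infty~.\]
Being non-integrable, $\rho(t)/t$ is unbounded. Now apply Proposition~\ref{prop:cover}.
\end{proof}

The same two Propositions~\ref{prop:spread} and~\ref{prop:cover} give the divergence half of the Jarn\'ik-type theorem \cite[Theorem 2]{Sod}, including the case of Lebesgue measure; the convergence half is immediate from the definition of $\mes_\rho$. That theorem concerns an orthonormal basis of eigenfunctions, $H\psi_k=E_k\psi_k$, labelled so that $|\psi_k(j)|\leq e^{-c|j-k|}$ whenever $|j-k|\geq\max(\sqrt k,\mathrm{const})$. We only need the weaker property
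\begin{equation}\label{eq:label}
\lim_{N\to\infty}\sum_{k>2N}\sum_{j\leq N}|\psi_k(j)|^2=0~.
\end{equation}
For $\alpha_k\searrow0$, let $\mathcal A_\alpha$ be the set of $E$ such that $|E-E_k|\leq\alpha_k$ for infinitely many $k$.

\begin{thm}\label{thm:J}
Under the assumption (\ref{eq:assum}), the following holds almost surely. For every orthonormal eigenbasis satisfying (\ref{eq:label}), every interval $I\subset S$, every $\alpha_k\searrow0$ and every admissible gauge with $\sum_k\rho(\alpha_k)=\infty$, one has $\mes_\rho(\mathcal A_\alpha\cap I)=\mes_\rho I$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:J} (using Propositions~\ref{prop:spread} and~\ref{prop:cover})]
Let $x\in\Sigma_N$, and expand the vector $\phi$ from (\ref{eq:sigma}) in the basis $(\psi_k)$. The terms with $|E_k-x|>1/(2N)$ contribute at most $1/4$ to $\|\phi\|^2$. By (\ref{eq:label}), those with $k>2N$ contribute $o(1)$, uniformly in $x$. Thus, for large $N$, there is $k\leq2N$ with $|E_k-x|\leq1/(2N)$. Unless $x$ lies in a set of measure at most $L/N$, we have $k>L$. Hence
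\[ \bigcup_{k>L}[E_k-\alpha_k,E_k+\alpha_k]\quad\text{follows $(\Sigma_N)$ at rate}\quad\beta_N=\min\big(\alpha_{2N},1/(2N)\big)~.\]
The intersection of these sets over $L$ is $\mathcal A_\alpha$. Since $2N\rho(\beta_N)\geq\min(2N\rho(\alpha_{2N}),\rho(1))$, Cauchy's condensation test gives $\sum\rho(\beta_N)=\infty$. Apply Proposition~\ref{prop:cover} to compact intervals with rational endpoints exhausting the interior of $I$.
\end{proof}

\section{Proof of Proposition~\ref{prop:spread}}\label{s:spread}

\paragraph{Preliminaries} We begin with notation that is also used in Section~\ref{s:slow}. Let $H_n$ be the restriction of $H$ to $[1,n]$. Its eigenvalues are simple, lie in $S$, and interlace with those of $H_{n-1}$. Put $p_n(E)=\det(E-H_n)$, $p_0=1$, $p_{-1}=0$. The first column of $\Phi_n$ has entries $p_n,p_{n-1}$, and we denote its length by
\[ r_n(E)=\big(p_n(E)^2+p_{n-1}(E)^2\big)^{1/2}~,\qquad r_0=1~.\]
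Let $D=|S|=|J|+4$. If $\dist(E,S)\leq1$, then
\begin{equation}\label{eq:D}
\|T_n(E)^{\pm1}\|\leq D~,\qquad\text{whence}\quad D^{-1}\leq r_n(E)/r_{n-1}(E)\leq D~.
\end{equation}
The real unit eigenvector $\psi_E$ of $H_n$ with eigenvalue $E$ is given by $\psi_E(k)=\psi_E(1)p_{k-1}(E)$, and $p_n(E)=0$. Therefore
\begin{equation}\label{eq:psi1}
|\psi_E(1)|\,r_k(E)\leq1\qquad(0\leq k\leq n)~.
\end{equation}

Now assume (\ref{eq:assum}), and let $A$ be an upper bound for the density of $v_1$. We quote four standard facts.
\begin{enumerate}
\item[(F1)] \emph{Furstenberg's theorem} \cite{F,FKif}. The function $\gamma$ is positive and continuous, and for each $E$ almost surely $\frac1n\log r_n(E)\to\gamma(E)$.
\item[(F2)] \emph{Spectral averaging} \cite{SW,AW}. For $1\leq k\leq\ell$ and a Borel set $Y$, let $\mu_k(Y)=\sum_{E\in\sigma(H_\ell)\cap Y}\psi_E(k)^2$. For any fixed values of $(v_j)_{j\neq k}$, the expectation of $\mu_k(Y)$ over $v_k$ is at most $A\mes Y$. Summing over $k$ gives the Wegner estimate $\mathbb E\,\#(\sigma(H_\ell)\cap Y)\leq A\ell\mes Y$.
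\item[(F3)] \emph{Lower bound on the density of states} (\cite{Weg,Jeske}; see \cite[Theorem 1]{HM}). For a compact interval $I$ in the interior of $S$ there is $a>0$ such that $\lim_{\ell\to\infty}\ell^{-1}\mathbb E\,\#(\sigma(H_\ell)\cap B)\geq a|B|$ for all intervals $B\subset I$.
\item[(F4)] \emph{Bounded differences} \cite{McD}. If a function $f$ of $m$ independent variables changes by at most $b$ when any one of them is altered, then $\mathbb P\{f\leq\mathbb Ef-t\}\leq\exp(-2t^2/(mb^2))$ for $t>0$.
\end{enumerate}

\paragraph{Reduction to one block} As in \cite[Claim 2.3]{Sod}, we cut the lattice into independent blocks and apply (F4). Our blocks have logarithmic length, and this is what makes the Minami estimate unnecessary. Fix an interval $B\subset I$, and set
\[ \gamma_0=\frac12\min_I\gamma~,\quad K=\frac{8A}{a\gamma_0}~,\quad
\delta=\frac1{12N}~,\quad\ell=\Big\lceil K\log\frac1\delta\Big\rceil~,\quad m=\Big\lfloor\frac N\ell\Big\rfloor~.\]
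An eigenvalue $E$ of $H_\ell$ is called \emph{confined} if $|\psi_E(1)|\leq\delta$ and $|\psi_E(\ell)|\leq\delta$.

\begin{cl}\label{cl:conf}
For large $N$, the expected number of confined eigenvalues in $B$ is at least $a|B|\ell/2$.
\end{cl}

\begin{cl}\label{cl:mult}
An interval of length $\delta$ contains at most $R=1+2(K+1)\log D$ eigenvalues of $H_\ell$.
\end{cl}

Let $X_1$ be the union of the intervals $[E,E+\delta]$ over the confined eigenvalues $E\in B$, and let $q(x)=\mathbb P\{x\in X_1\}$. The two claims and the Wegner estimate give, for large $N$,
\[ \int q(x)\,dx=\mathbb E\mes X_1\geq\frac{a|B|\ell\delta}{2R}~,\qquad q(x)\leq A\ell\delta\leq\frac Am~.\]
For $j\leq m$, define $X_j$ in the same way from the restriction of $H$ to the block $((j-1)\ell,j\ell]$. These sets are independent copies of $X_1$; let $X$ be their union.

If $\psi$ is the eigenvector of a confined eigenvalue $E$ of a block, extended by zero, then $\|(H-x)\psi\|\leq3\delta=1/(4N)$ for $x\in[E,E+\delta]$. Hence $X\subset\Sigma_N$, and $\mes(\Sigma_N\cap B)\geq\mes X-\delta$. Next,
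\[ \mathbb P\{x\in X\}=1-(1-q(x))^m\geq1-\frac1{1+mq(x)}\geq\frac{mq(x)}{1+A}~.\]
For large $N$ we have $m\ell\delta\geq1/24$, so integration over $x$ yields
\[ \mathbb E\mes X\geq2\kappa|B|~,\qquad\text{where}\quad\kappa=\min\Big(1,\frac a{96R(1+A)}\Big)\]
does not depend on $B$. Altering the potential in one block changes $\mes X$ by at most $\ell\delta$. By (F4),
\[ \mathbb P\{\mes X\leq\kappa|B|\}\leq\exp(-\kappa^2|B|^2N/\ell)~,\]
which is summable in $N$. By the Borel--Cantelli lemma, the inequality in (\ref{eq:spread}) holds almost surely for all $B$ with rational endpoints. Approximation from inside extends it to all $B\subset I$. It remains to prove the claims.

\paragraph{Proof of Claim~\ref{cl:conf}} We use spectral averaging to pass from fixed energies to eigenvalues, an idea due to Kotani \cite{Kot} and Simon--Wolff \cite{SW}. By (\ref{eq:psi1}), an eigenvalue $E\in B$ with $|\psi_E(1)|>\delta$ belongs to each of the sets
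\[ Y_k=\{E\in B\,:\,r_{k-1}(E)<1/\delta\}~,\qquad1\leq k\leq\ell~.\]
As $\sum_k\psi_E(k)^2=1$, the number of such eigenvalues is at most $\sum_k\mu_k(Y_k)$. The set $Y_k$ does not depend on $v_k$, so (F2) applies to it. Since $1/\delta\leq e^{\gamma_0k}$ for $k\geq\ell/(K\gamma_0)$, we obtain
\[\begin{split}
\mathbb E\sum_{k=1}^\ell\mu_k(Y_k)&\leq A\sum_{k=0}^{\ell-1}\int_B\mathbb P\{r_k(E)<1/\delta\}\,dE\\
&\leq A|B|\Big(\frac\ell{K\gamma_0}+1\Big)+A\sum_{k=0}^{\ell-1}\int_B\mathbb P\{r_k(E)<e^{\gamma_0k}\}\,dE~.
\end{split}\]
The last integral tends to zero as $k\to\infty$, by (F1) and dominated convergence. Thus the right-hand side is $a|B|\ell/8+o(\ell)$. Reversing the order of $v_1,\dots,v_\ell$ gives the same bound for the eigenvalues with $|\psi_E(\ell)|>\delta$. By (F3), the expected number of confined eigenvalues in $B$ is at least $3a|B|\ell/4-o(\ell)$. \qed

\paragraph{Proof of Claim~\ref{cl:mult}} Suppose that the interval contains $s\geq1$ zeros of $p_\ell$, and let $E$ be one of them. By interlacing, it contains at least $s-1$ zeros of the monic polynomial $p_{\ell-1}$. The other zeros of $p_{\ell-1}$ are within distance $D$ of $E$. Together with (\ref{eq:D}), this gives
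\[ D^{-\ell}\leq r_\ell(E)=|p_{\ell-1}(E)|\leq\delta^{s-1}D^\ell~.\]
Hence $s-1\leq2\ell\log D/\log(1/\delta)\leq2(K+1)\log D$. \qed

\section{Approximate eigenvalues and slow growth}\label{s:slow}

We first find an energy at which the first column of a long transfer matrix is short. We then stop at the first time this column becomes very short, if there is one, and check that at the stopping time it controls the whole matrix. The latter step is the classical reduction of order; a similar summation appears in Last--Simon \cite[Section 8]{LS}. A qualitative predecessor of the proposition, which also needs no localisation, is \cite[Theorem 2]{GS}.

\begin{proof}[Proof of Proposition~\ref{prop:slow}]
Let $\lambda=\lceil2L\log D\rceil$ and $M=\lambda N$, so that $M>N$ and $D^N\leq e^{M/(2L)}$. Let $Z_N$ be the $2/N$-neighbourhood of $\bigcup_{j\leq N^{1/3}}\sigma(H_j)$; then $\mes Z_N\leq4N^{-1/3}$. Fix $x\in\Sigma_N\setminus Z_N$ and a vector $\phi$ as in (\ref{eq:sigma}).

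\smallskip\noindent
\textit{The choice of the energy.} Since $M>N$, we have $\|(H_M-x)\phi\|\leq1/(4N)$. Consequently, the eigenvectors of $H_M$ with eigenvalues within $1/(2N)$ of $x$ carry at least $3/4$ of $\|\phi\|^2$. There are at most $M$ of them, so one of them, $\psi_E$, satisfies
\[ \frac3{4M}\leq|\langle\phi,\psi_E\rangle|^2\leq\sum_{k=1}^N\psi_E(k)^2\leq\psi_E(1)^2\sum_{k=0}^{N-1}D^{2k}\leq\frac34\,\psi_E(1)^2D^{2N}~.\]
From here on, $r_j$, $T_j$ and $\Phi_j$ are evaluated at this $E$ unless stated otherwise. By (\ref{eq:psi1}),
\begin{equation}\label{eq:rM}
r_M\leq\sqrt M\,D^N\leq\sqrt M\,e^{M/(2L)}~.
\end{equation}

\smallskip\noindent
\textit{The choice of the time.} Let $n$ be the first index in $[1,M]$ with $r_n<1/N$, and let $n=M$ if there is none. In both cases, by (\ref{eq:D}) and (\ref{eq:rM}),
\begin{equation}\label{eq:stop}
r_n\leq\sqrt n\,e^{n/(2L)}~,\qquad r_j\geq\frac1{DN}\quad(0\leq j\leq n)~.
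\end{equation}
Moreover, $n>N^{1/3}$. Indeed, for $1\leq j\leq N^{1/3}$ we have $\dist(E,\sigma(H_j))\geq1/N$, because $x\notin Z_N$. The $(1,j)$ entry of $(E-H_j)^{-1}$ is $1/p_j(E)$, so $r_j\geq|p_j(E)|\geq1/N$.

\smallskip\noindent
\textit{From one column to the matrix.} As $\det\Phi_j=1$, we can write
\[ \Phi_j=\Theta_j\begin{pmatrix}r_j&r_js_j\\0&1/r_j\end{pmatrix}~,\qquad\Theta_j\in SO(2)~,\quad s_j\in\mathbb R~,\]
with $\Phi_0=\Theta_0=\mathrm{Id}$ and $s_0=0$. Since $T_j=\Phi_j\Phi_{j-1}^{-1}$, the upper right entry of $\Theta_j^{-1}T_j\Theta_{j-1}$ equals $r_jr_{j-1}(s_j-s_{j-1})$. Its absolute value is at most $D$, so (\ref{eq:stop}) gives $|s_j-s_{j-1}|\leq D^3N^2$ for $1\leq j\leq n$. Using also $N<n^3$, we get
\[ \|\Phi_n\|\leq r_n\big(1+|s_n|+r_n^{-2}\big)\leq3nD^3N^2r_n\leq3D^3n^8e^{n/(2L)}~.\]
If $N$ is large enough in terms of $L$ and $D$, then $n\geq L$ and the right-hand side is at most $e^{n/L}-1$.

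Finally, on $[E,E+1]$ the derivative of $\Phi_n$ has norm at most $nD^{n-1}\leq(2D)^M$. Therefore
\[ [E,\,E+(2D)^{-M}]\subset U_L\cap[x-1/N,\,x+1/N]~.\]
This is (\ref{eq:follow}) with $\beta_N=e^{-CN}$ and $C=\lambda\log(2D)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:cover}}\label{s:cover}

Given a cover with a small sum, we construct a point of $G$ that it misses. This strategy goes back to Jarn\'ik \cite{Jar}; see Eriksson-Bique \cite{EB} for related lower bounds by elementary covering arguments.

\paragraph{Reduction to a claim} Let $\eta=\kappa/6$. The gauge $\rho$ is not identically zero, so $\rho(t)\geq t\rho(1)>0$ for $t>0$. We shall use the implication
\begin{equation}\label{eq:length}
\sum_i\rho(t_i)\leq\eta\rho(t)\quad\Longrightarrow\quad\sum_it_i\leq\eta t~.
\end{equation}
It holds because the hypothesis forces $t_i\leq t$, and then $t_i/t\leq\rho(t_i)/\rho(t)$ by admissibility.

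Let $\Delta\subset I$ be a closed interval with $|\Delta|\leq1$, and let $(O_i)$ be a countable cover of $G\cap\Delta$ by open intervals of length at most $1$. Call a closed interval $B\subset\Delta$ \emph{light} if
\[ w(B):=\sum_{i\,:\,O_i\cap B\neq\varnothing}\rho(|O_i|)\leq\eta\rho(|B|)~.\]

\begin{cl}\label{cl:light}
For each $L$, every light interval $B$ contains a light interval $B'\subset U_L$ with $|B'|\leq|B|/2$.
\end{cl}

If $\Delta$ were light, the claim would produce nested light intervals $B^{(L)}\subset U_L$ shrinking to a point of $G\cap\Delta$. This point lies in some $O_i$, and then $0<\rho(|O_i|)\leq w(B^{(L)})\to0$, which is absurd. So $\Delta$ is not light, whatever the cover. As $\rho(t/2)\geq\rho(t)/2$, it follows that
\begin{equation}\label{eq:content}
\mes_\rho(G\cap\Delta)\geq\frac\eta2\,\rho(|\Delta|)~.
\end{equation}
If $\rho(t)/t\to\infty$ as $t\to0$, sum (\ref{eq:content}) over $n$ disjoint closed subintervals of $I$ of length $|I|/(2n)$, and let $n\to\infty$. This gives $\mes_\rho(G\cap I)=\infty$. Otherwise $\rho(t)/t$ has a finite positive limit, and $\mes_\rho$ is a multiple of the Lebesgue measure. In this case (\ref{eq:content}) shows that $I\setminus G$ has no density points, so it is a null set. The proposition is thus reduced to the claim.

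\paragraph{Proof of Claim~\ref{cl:light}} Suppose that there is no such $B'$. Discard the $O_i$ which do not meet $B$. By (\ref{eq:length}), the remaining ones satisfy $\sum|O_i|\leq\eta|B|$. Let $\beta_N$ and $Z_N$ correspond to $U_L$. Choose an integer $Q\geq6/(\eta|B|)$ so large that (\ref{eq:follow}) applies for $N\geq Q$, and
\begin{equation}\label{eq:Q}
\sum_{i\,:\,|O_i|<1/Q}\rho(|O_i|)\leq\eta^2\rho(|B|)~,\qquad
\mes\big((\Sigma_N\cap B)\setminus Z_N\big)>5\eta|B|\quad(N\geq Q)~.
\end{equation}
We construct inductively closed intervals $B_k\subset B\cap U_L$, $k\geq1$, with $|B_k|=\beta_{Qk}\leq2/Q$, such that
\begin{enumerate}
\item[(a)] $B_k$ meets no $O_i$ of length $\geq1/(Qk)$;
\item[(b)] $\dist(B_k,B_j)\geq1/(Qk)$ for all $j<k$.
\end{enumerate}
Assume that the $B_j$ with $j<k$ have been chosen. By (a) and (b), each $O_i$ meets at most one of them, and if it meets one then $|O_i|<1/Q$. None of them is light, by our supposition, since $|B_j|\leq|B|/2$. Hence
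\begin{equation}\label{eq:sum}
\sum_{j<k}\rho(|B_j|)\leq\frac1\eta\sum_{j<k}w(B_j)\leq\eta\rho(|B|)~,
\end{equation}
and (\ref{eq:length}) yields $\sum_{j<k}|B_j|\leq\eta|B|$.

Put $N=Qk$. Remove from $B$ the points within $1/N$ of its endpoints, those within $1/N$ of an $O_i$ of length $\geq1/N$, and those within $2/N$ of a $B_j$ with $j<k$. The measure removed is at most
\[ \frac2N+3\eta|B|+\Big(\eta|B|+\frac{4k}N\Big)\leq4\eta|B|+\frac6Q\leq5\eta|B|~.\]
By (\ref{eq:Q}), some $x\in\Sigma_N\setminus Z_N$ remains. The interval provided by (\ref{eq:follow}) for this $x$ lies in $B\cap U_L$ and satisfies (a) and (b); we take it as $B_k$.

The construction never stops, so (\ref{eq:sum}) gives $\sum_k\rho(\beta_{Qk})<\infty$. Since $\beta_N$ is non-increasing, this contradicts $\sum_N\rho(\beta_N)=\infty$. \qed

\end{document}
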